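\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spectral flow and exact periods of the $1/r^2$ t-J model in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the eigenstates of the supersymmetric t-J ring with $1/r^2$ interaction evolve when magnetic flux is inserted slowly. The flow is defined by rounding the cusps of the hopping amplitude and giving the two spins a relative twist, which may be arbitrarily small. It depends on neither the shape of the rounding nor the size of the twist. Each flux quantum permutes a complete set of eigenstates by one step of a soliton cellular automaton. Solving this automaton gives the period of every level in closed form. For $N<L$ electrons on $L$ sites, the ground state returns after $L/\gcd(L,2)$ flux quanta if $N$ is even, and after $L(2L-N-1)/[2\gcd(L,N)]$ if $N\ge3$ is odd. For all fully paired singlets, including the even ground state, we also derive the flow with no spin twist.
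\end{abstract}

The spectrum of a ring of electrons repeats with each flux quantum, but a single level may need many quanta to return to itself. In exactly solvable systems this extended period is a sensitive probe of the interactions \cite{SS}. It detects pairing, for example, and is half the number of sites for the nearest neighbor supersymmetric t-J model \cite{AKKA}. The question can also be posed for the Haldane-Shastry chain \cite{HS} and for its doped version, the $1/r^2$ t-J model \cite{KY,WLC}. Fukui and Kawakami solved these models for rational twists \cite{FK1,FK2}. Liu and Wang gave the t-J spectrum for arbitrary flux \cite{LW1}, and later constructed commuting charges \cite{LW2}.

These solutions hold between consecutive integer values of the flux. At the integers the levels have cusps and merge into large Yangian multiplets, and the solutions do not determine which level continues into which. Fukui and Kawakami traced several levels on six sites and argued from motifs that the period is in general $L$ \cite{FK2}. Liu and Wang left the period of the ground state open, noting that it depends on the electron number and can exceed $L$ \cite{LW1}. Recent work on the undoped chain \cite{JLM,KL} concerns the eigenstates at a fixed twist. Here we continue the t-J solution through the cusps. We show that each cusp is a free fermion problem, derive the resulting permutation of all eigenstates, and compute the lengths of all its cycles.

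We take $N\ge1$ electrons of spin $a=1,2$ and $Q=L-N\ge1$ holes, with double occupancy excluded. Allowing a twist $\phi_a$ for each spin \cite{FK2,LW2}, the Hamiltonian is
\begin{align}
H={}&-\sum_{l\ne l'}\sum_a t_{\phi_a}(l-l')\,c^\dagger_{la}c_{l'a}\nonumber\\
&+\frac12\sum_{l\ne l'}\Big[\sum_{a,b}t_{\phi_a-\phi_b}(l-l')S_l^{ab}S_{l'}^{ba}-t_0(l-l')(1-n_l)(1-n_{l'})\Big],
\end{align}
where $S^{ab}_l=c^\dagger_{la}c_{lb}$. The amplitude $t_\phi(r)$ is the twisted periodic version of $1/r^2$. It is given by \cite{LW2}
\begin{equation}
t_\phi(r)=\frac{\pi^2}{L^2}\Big[\frac1{\sin^2(\pi r/L)}+2i\phi\cot\frac{\pi r}{L}-2|\phi|\Big]\qquad(|\phi|\le1),
\label{t}
\end{equation}
together with $t_{\phi+1}(r)=e^{2\pi ir/L}t_\phi(r)$. Inserting flux raises $\phi_1$ and $\phi_2$ together, at fixed spin twist $\delta=\phi_1-\phi_2$. The model of \cite{LW1} has $\delta=0$.

As we will see, the eigenvectors are constant on either side of a cusp and jump across it. An adiabatic flow therefore requires the cusp to be rounded. In the hopping term, for $|\phi|\le\frac12$, we replace $|\phi|$ in Eqn.~(\ref{t}) by any $C^2$ function $g(\phi)$ with
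\begin{equation}
g(x)>|x|\quad(|x|<\epsilon),\qquad g(x)=|x|\quad(|x|\ge\epsilon),
\end{equation}
where $0<\epsilon<\frac12$. We keep the rule for $\phi\to\phi+1$. Rounding from above is what a screened amplitude produces. By Poisson summation, $\kappa^2/\sinh^2\kappa r$ turns $|\phi|$ into $\phi\coth(\pi^2\phi/\kappa L)$, up to terms exponentially small in $1/\kappa$.

We first need the eigenstates away from the cusps. They are Gelfand-Tsetlin vectors of the kind known for the untwisted models \cite{TU,JLM}, and are labeled as in the vertex model description of the spectrum \cite{BM}. We derive them here because their matrix elements are needed below.

Treat the holes as a third species $a=0$, with twist $\phi_0=0$. There are then $L$ particles, on distinct sites $l_1,\dots,l_L$. Let $F$ be the space of all functions of these $L!$ configurations, let $z_i=e^{2\pi il_i/L}$, and let $K_{ij}$ exchange $l_i$ and $l_j$. Physical states are symmetric in the holes and antisymmetric in the electrons of each spin. On them $H=-\sum_{i<j}t_{\phi_i-\phi_j}(l_i-l_j)K_{ij}$, where $\phi_i$ is the twist of particle $i$ \cite{WLC,LW2}. We write
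\[
H=-\frac{\pi^2(L^2-1)}{6L}+\frac{2\pi^2}{L^2}\,h .
\]
Suppose that the twists lie in an interval of unit length, and choose an order $\prec$ of the particles along which they do not increase. Eqn.~(\ref{t}) then gives
\begin{equation}
h=h_0+2\sum_i\phi_iu_i,\qquad
u_i=\frac12\sum_{j\ne i}\Big[\frac{z_i+z_j}{z_i-z_j}\pm1\Big]K_{ij},
\label{h}
\end{equation}
with the upper sign for $j\succ i$ and $h_0=\sum_{i<j}(1-K_{ij})/[2\sin^2(\pi(l_i-l_j)/L)]$. The $u_i$ are the Hermitian, mutually commuting Dunkl operators of \cite{BGHP}. Number the particles along $\prec$ and put $K_i=K_{i,i+1}$. Then $u_iK_i-K_iu_{i+1}=1$, and $K_i$ commutes with the other $u_j$.

Since $z_iK_{ij}z_i^{-1}=(z_i/z_j)K_{ij}$, conjugation by the $z$ of the last particle turns every $u_i$ into the $u_i$ of the order in which that particle comes first. The unitary operator $\Gamma=z_1K_1\cdots K_{L-1}$ therefore satisfies
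\begin{equation}
\Gamma u_i\Gamma^{-1}=u_{i+1\bmod L},\qquad \Gamma h_0\Gamma^{-1}=z_1h_0z_1^{-1}=h_0+2u_1 .
\label{gamma}
\end{equation}
The $K_i$ and $\Gamma$ generate all permutations and all $z_i$, so they act irreducibly on $F$.

An \emph{arrangement} $\pi$ assigns to the particles distinct \emph{places} $\pi(i)\in\{1,\dots,L\}$. Places are pseudomomenta rather than sites. Let $F_\pi$ be the joint eigenspace
\[
u_i=\theta_{\pi(i)},\qquad \theta_k=\tfrac12(L+1)-k .
\]
The constant function lies in $F_{\rm id}$. For $f\in F_\pi$ and $d=\pi(i+1)-\pi(i)$, the relation between $K_i$ and $u_i$ gives
\begin{equation}
K_if=f/d+\tilde f,\qquad \|\tilde f\|^2=(1-1/d^2)\|f\|^2,
\label{K}
\end{equation}
where $\tilde f$ belongs to the arrangement with particles $i$ and $i+1$ interchanged. Also $\Gamma$ permutes the $F_\pi$. By irreducibility, the $F_\pi$ span $F$.

Call $j$ a \emph{descent} if the particle at place $j$ comes later in the order than the one at place $j+1$, and let $D(\pi)$ be the set of descents. Interchanges with $|d|>1$ preserve $D$. They connect all arrangements with a given $D$, since these are the linear extensions of one partial order. If particle $L$ is at place $k$, then $\Gamma$ moves a descent from $k$ to $k-1$, descents at $0$ and $L$ being void. Applied to the leftmost descent, such moves remove all descents in turn. Hence all $F_\pi$ have the same dimension, which must be one.

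Now let $h'$ have the eigenvalue $\sum_{j\in D(\pi)}j(L-j)$ on $F_\pi$. It commutes with the $K_i$. Moving a descent from $k$ to $k-1$ changes this eigenvalue by $-2\theta_k$, so $\Gamma h'\Gamma^{-1}=h'+2u_1$. By Eqn.~(\ref{gamma}) and irreducibility, $h_0-h'$ is a number. It vanishes on the constant function, so $h_0=h'$. Note that the span of the $F_\pi$ with given $D$ is invariant under all permutations. It is therefore the same for every choice of order.

To select the physical states, let the species occur in blocks along $\prec$. A \emph{word} $w=w_1\cdots w_L$ in the letters $0,1,2$ records the species at each place. Its descent set is
\[
D(w)=\{\,j:\ w_j\succ w_{j+1},\ \text{ or }\ w_j=w_{j+1}\ne0\,\}.
\]
The arrangements with given $w$ and $D$ are connected by interchanges within a species. By Eqn.~(\ref{K}), the physical symmetry fixes their coefficients in terms of any one of them, with nonzero ratios. If $D\ne D(w)$, one of these arrangements has two consecutive particles of a species at neighboring places in the wrong order. Then $K_i$ has the wrong sign, and all coefficients vanish. Each word thus supports at most one physical state, and counting dimensions shows that it supports exactly one. This unit vector $|w\rangle$ has a nonzero component on every arrangement compatible with $w$ and $D(w)$, and
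\begin{equation}
h|w\rangle=\Big[\sum_{j\in D(w)}j(L-j)+\sum_k\phi_{w_k}(L+1-2k)\Big]|w\rangle .
\label{E}
\end{equation}

We also need a selection rule. \emph{Let the species $a$ and $b$ be adjacent in the order. The global generator that converts an $a$ into a $b$ has a nonzero matrix element from $|w\rangle$ to $|\tilde w\rangle$ if and only if $\tilde w$ arises from $w$ by replacing one $a$ with $b$, and $D(\tilde w)=D(w)$.}

To see this, note that in $F$ the generator is a multiple of the projection onto the new symmetry type, in which the particle at the border of the two blocks has changed sides. The matrix element is thus proportional to the overlap of the two vectors in $F$. They have no common arrangement unless the stated conditions hold. If the conditions do hold, regard the border particle as a species of its own. It compares with each neighboring letter as one of $a,b$ does, so the refined word $w^*$ has the same descent set. The common arrangements are those of $|w^*\rangle$, and on them both vectors are nonzero multiples of $|w^*\rangle$. Their overlap is therefore nonzero.

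We can now state the flow. Let $\rho_a$ act on a word by shifting the subword of letters $0$ and $a$ cyclically one step to the right, leaving the other letters in place. Set
\begin{equation}
T=\rho_2\,\rho_1 .
\label{T}
\end{equation}
Assume $2\epsilon<\delta<1-2\epsilon$, and start from $\epsilon\le\phi_2<\phi_1\le1-\epsilon$, where the order is $1\prec2\prec0$. Let $\mathcal U_\tau$ be the Schr\"odinger evolution in which the flux rises uniformly by one quantum in a time $\tau$. Let $U$ be the gauge transformation given by the product of the electron $z_i$. Then \emph{for every word $w$ and every rounding $g$,}
\begin{equation}
\lim_{\tau\to\infty}\big|\langle Tw|\,U^{-1}\mathcal U_\tau\,|w\rangle\big|=1 .
\label{flow}
\end{equation}

For the proof, apply $U^{-1}$ at the outset. It is proportional to the product of the hole $z_i$, so it sets $\phi_0=1$. By the remark before Eqn.~(\ref{gamma}), it turns $|w\rangle$ into the state with the same word for the order $0\prec1\prec2$. As the flux rises, first $\phi_1$ and then $\phi_2$ passes $\phi_0$. The order becomes $1\prec0\prec2$ and then $1\prec2\prec0$, and the final Hamiltonian is the original one. Outside the two windows $|\phi_a-\phi_0|<\epsilon$, the basis states only acquire phases. It remains to show that the window of spin $a$ acts as $\rho_a$.

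Put $x=\phi_a-\phi_0$. Unprimed quantities refer to the order $a\prec0$ after the window, and primed ones to the order $0\prec a$ before it. Define
\[
G=\sum_{i\in a}u_i,\qquad C=\sum_{i\in a,\ j\in0}K_{ij},\qquad q=\sum_lc_{la},
\]
where $q$ includes the projection onto single occupancy. If $M$ counts the electrons of spin $a$, then
\begin{equation}
G'=G-C,\qquad q^2=0,\qquad \{q,q^\dagger\}=M+Q,\qquad q^\dagger q=M+C .
\label{q}
\end{equation}
Throughout the window, $h=h_0+2\sum_i\phi_iu_i+(g(x)-x)\,C$.

Fix $D$ and the places of the other spin, and let $M$ vary. This defines a subspace which is the same in both bases. By the selection rule it is invariant under $q$ and $q^\dagger$, and hence under $h$. The remaining places form maximal runs $k_\nu,k_\nu+1,\dots,k'_\nu$, numbered $\nu=1,\dots,J$ from the left. Within a run, an unprimed word has a descent at $j$ exactly when $w_{j+1}=a$, and a primed word exactly when $w_j=a$. So $D$ fixes all unprimed letters except those at the places $k_\nu$, and all primed letters except those at the places $k'_\nu$. Moreover, \emph{the fixed primed letter at $j$ equals the fixed unprimed letter at $j+1$}.

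By the selection rule $q=\sum_\nu q_\nu$, where $q_\nu$ changes the letter at $k_\nu$ from $a$ to $0$, always with nonzero amplitude. In $q^2$ and $\{q,q^\dagger\}$, terms that change different letters cannot cancel each other. Hence $\{q_\mu,q_\nu\}=0$, and $\{q_\mu,q_\nu^\dagger\}=0$ for $\mu\ne\nu$. The diagonal operator $\{q_\nu,q_\nu^\dagger\}$ then commutes with every $q_\mu$. Since the $q_\mu$ connect all $2^J$ words, it is a constant $\alpha_\nu^2>0$. Thus the $\psi_\nu=q_\nu/\alpha_\nu$ are canonical fermions. Up to a scalar depending on $x$ and $M$,
\begin{equation}
h=\psi^\dagger\big[\,2x\,\Theta+(g(x)-x)\,\alpha\alpha^{T}\big]\psi,\qquad
\Theta={\rm diag}(\theta_{k_1},\dots,\theta_{k_J}).
\label{free}
\end{equation}

The one-body matrix is a rank one perturbation of $\Theta$, with a coupling that passes through infinity at $x=0$. Such a path is known to shift levels by one step \cite{TM}, as is easily seen here. The eigenvalues are $2x\lambda$, and the eigenvectors have components proportional to $\alpha_\nu/(\lambda-\theta_{k_\nu})$, where
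\begin{equation}
\sum_\nu\frac{\alpha_\nu^2}{\lambda-\theta_{k_\nu}}=s\equiv\frac{2x}{g(x)-x}.
\end{equation}
Across the window, $s$ goes from $-1$ through $0$ to $+\infty$. For $\nu<J$ there is exactly one root $\lambda_\nu$ between the poles $\theta_{k_{\nu+1}}<\theta_{k_\nu}$. It is analytic in $s$ and tends to $\theta_{k_{\nu+1}}$ as $s\to+\infty$. The last root $\lambda_J$ lies below all poles for $s<0$, and above them for $s>0$, where it tends to $\theta_{k_1}$. Its eigenvector passes smoothly through $\alpha$ at $s=0$, since it belongs to the simple top eigenvalue of $\alpha\alpha^T+s\Theta$ there. So mode $\nu$ ends at the place $k_{\nu+1}$, with $\nu$ read modulo $J$.

To see where it starts, use Eqn.~(\ref{q}) to write $G'=\psi^\dagger(\Theta+1-\alpha\alpha^T)\psi+{\rm const}$. The modes at $x=-\epsilon$ diagonalize this operator. Expanding $q$ in them gives $J$ nonzero terms, which lower $G'$ by the distinct amounts $\lambda_\nu+1$. The selection rule in the primed basis also splits $q$ into $J$ nonzero terms, which empty the places $k'_\nu$ and lower $G'$ by $\theta_{k'_\nu}$. The decomposition of $q$ into eigenoperators of $[G',\,\cdot\,]$ is unique, and both lists decrease with $\nu$. Hence mode $\nu$ starts at $k'_\nu$.

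The one-body levels are distinct for $x\ne0$, so the adiabatic theorem \cite{Kato} applies outside any interval $|x|\le\eta$. Inside it the weight of a level changes by $O(\eta)$, uniformly in $\tau$, because the eigenprojections have bounded derivatives. Letting $\tau\to\infty$ and then $\eta\to0$ shows that every mode is transported adiabatically. The same then holds for their Slater determinants, since Eqn.~(\ref{free}) is quadratic. The last letter of each run therefore moves to the first place of the next run, cyclically, while the other letters move one place to the right. This is $\rho_a$, and Eqn.~(\ref{flow}) is proved.

The permutation $T$ involves neither $g$ nor $\delta$. Letting $\epsilon$ and $\delta$ go to zero after the adiabatic limit thus continues the solution of \cite{LW1} to all values of the flux. At flux $t+\phi$, with $t$ an integer and $0\le\phi\le1$, the level $w$ has the energy (\ref{E}) of the word $T^tw$ with $\phi_1=\phi_2=\phi$. Its period $P(w)$ is the least $t>0$ with $T^tw=w$.

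The map $T$ is a periodic automaton of box-ball type \cite{TS}, with fermionic balls as in \cite{HI}. Periods of the ordinary periodic box-ball system were found in \cite{YYT,KTT}. In the present case there is a short direct solution.

Read $w$ cyclically and call each occurrence of $12$ a \emph{pair}. Let there be $m$ pairs, and list the $n=Q+m$ holes and pairs in cyclic order as $X_j\in\{0,12\}$. The string $B_j$ between $X_j$ and $X_{j+1}$ consists of unpaired electrons. It has the form $2^y1^z$ and may be empty. With $R$ the cyclic shift by one place to the right, we claim that
\begin{equation}
T=R^2\circ\big(X_jB_j\to B_jX_j\ \text{ for all } j\big).
\label{tiles}
\end{equation}
Indeed, $\rho_1=R\Lambda_2$ and $\rho_2=R\Lambda_1$, where $\Lambda_a$ moves each letter other than $a$ to the right across the string of $a$'s that follows it. These operations commute with $R$, so $T=R^2\Lambda_1\Lambda_2$. On a segment $X_jB_j$, the maps $\Lambda_2$ and then $\Lambda_1$ act as
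\[
0\,2^y1^z\to2^y\,0\,1^z\to2^y1^z\,0,\qquad
12\,2^y1^z\to2^{y+1}1^{z+1}\to2^y1^z\,12 .
\]
Different segments do not interfere. No segment begins with a $2$ before the first step, and none begins with a $1$ before the second. No new occurrence of $12$ is formed, so Eqn.~(\ref{tiles}) can be iterated.

Extend $w$ periodically to the whole line, and let $p_X$ and $p_B$ be the least periods of the sequences $(X_j)$ and $(B_j)$. Both divide $n$. After $t$ steps, $X_j$ is followed by $B_{j+t}$, and $X_0$ has advanced by $2t+\sum_{0\le j<t}|B_j|$ places, where $|\cdot|$ denotes length. The word is restored exactly when $X_0$ lands on some $X_k$, with $p_X\mid k$ and $p_B\mid k-t$. The landing condition is
\[
\sum_{0\le j<k}\big(|X_j|+|B_j|\big)=2t+\sum_{0\le j<t}|B_j| .
\]
The mean lengths of $X_j$ and $B_j$ are $(Q+2m)/n$ and $(N-2m)/n$. Given the two divisibility conditions, the landing condition therefore reads $k(Q+2m)=2tn+(t-k)(N-2m)$, or $kL=t(L+Q)$. So we need $Lp_X\mid t(L+Q)$ and $Lp_B\mid tQ$. \emph{The period of every level is}
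\begin{equation}
P(w)={\rm lcm}\left(\frac{Lp_X}{\gcd(Lp_X,\,L+Q)},\ \frac{Lp_B}{\gcd(Lp_B,\,Q)}\right).
\label{P}
\end{equation}
In particular, $P(w)$ divides $L(Q+m)$.

The ground states at small positive flux are the words in Table~\ref{tab}. Substituting them into Eqn.~(\ref{E}) with $\delta=0$ reproduces the four ground state energies of \cite{LW1}, including their flux dependence. In each of these words the electrons form one cyclic interval. For even $N$ all electrons are paired, so $T=R^2$ along the orbit. For odd $N\ge3$ one electron is unpaired, and $p_X=p_B=n=(2L-N-1)/2$. Therefore
\begin{equation}
P_{\rm even}=\frac{L}{\gcd(L,2)},\qquad P_{\rm odd}=\frac{L(2L-N-1)}{2\gcd(L,N)} .
\label{ground}
\end{equation}
For $L=6$ and $N=4$ this gives $3$, in agreement with the flow traced in \cite{FK2}. For $L=4$ and $N=3$ it gives $8$, the orbit being
\[
1201\to1012\to1120\to2101\to0112\to1210\to2011\to0121\to1201 .
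\]
When $N\ge3$ is odd and prime to $L$, the ground state has period $L(Q+\lfloor N/2\rfloor)$. This is of order $L^2$, and is the longest period of any level at that filling.

\begin{table}[t]
\centering
\begin{tabular}{cll}
\hline
$N$ & ground state word & period\\
\hline
$4k$ & $(12)^k\,0^Q\,(12)^k$ & $L/\gcd(L,2)$\\
$4k+1$ & $\sigma\,(12)^k\,0^Q\,(12)^k$ & $L(2L-N-1)/[2\gcd(L,N)]$\\
$4k+2$ & $(12)^{k+1}\,0^Q\,(12)^k$ & $L/\gcd(L,2)$\\
$4k+3$ & $(12)^{k+1}\,0^Q\,(12)^k\,\sigma$ & $L(2L-N-1)/[2\gcd(L,N)]$\\
\hline
\end{tabular}
\caption{Ground states and their periods in flux quanta, for $2\le N<L$. The letter $\sigma$ is $1$ or $2$. A single electron has period $L$.}
\label{tab}
\end{table}

If $\delta=0$ from the start, the two windows coincide. The adiabatic limit need not commute with $\delta\to0$, so this $SU(2)$ invariant case needs a separate argument. We give one for the fully paired singlets.

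Let $N=2m$, and let $p$ be a set of $m$ disjoint dimers of cyclically neighboring places. Put $12$ on each dimer and $0$ elsewhere. If $(L,1)$ is a dimer, allow instead any spins at these two places. The resulting one or four words are the only ones with their holes and descents. By the selection rule, the spin operators preserve both holes and descents. These words therefore span an invariant space, which contains exactly one singlet. We call it $|p\rangle$ for the order $1\prec2\prec0$, and $|p\rangle'$ for the order $0\prec1\prec2$. We claim that \emph{at $\delta=0$, one flux quantum carries $|p\rangle$ adiabatically to $|R^2p\rangle$}. In particular, $P_{\rm even}$ is unchanged.

As before, $U^{-1}$ turns $|p\rangle$ into $|p\rangle'$. The states $|p\rangle'$ and $|R^2p\rangle$ have the same descent set $D$, consisting of the second places of the dimers of $p$ with $L$ omitted. Let $\Sigma$ be the invariant space of singlets with $N$ electrons and this $D$. On $\Sigma$ we have $h={\rm const}+2xG+(g-x)C$, with $G$ and $C$ now summed over both spins. We show that the lowest eigenvalue is simple throughout the window, with eigenvector $|p\rangle'$ at $x=-\epsilon$ and $|R^2p\rangle$ at $x=\epsilon$. The adiabatic theorem then gives the claim.

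In an unprimed word with descent set $D$, the electrons lie in \emph{cells} that begin at place $1$ and at the places $j+1$ with $j\in D$. A cell holds a pair, or a single electron at its first place. Only the first cell may be empty. Every cell has room for a pair, except the first if $1\in D$ and the last if $L-1\in D$. We call these cells short.

If $|D|=m-1$, or if there are two short cells, the $N$ electrons fill all cells and $\dim\Sigma=1$. Otherwise one electron (one short cell) or two electrons (no short cell) are missing from full cells. At most two electrons are then single, so each set of holes carries at most one singlet. These singlets form a basis of $\Sigma$ in which $G$ is diagonal. The value of $G$ is least when the missing electrons are furthest to the left, which happens for $|R^2p\rangle$ alone. By the mirror argument, $G'=G-C$ is greatest for $|p\rangle'$ alone. This settles the two ends of the window.

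Inside the window $g-x>0$. By the Perron-Frobenius theorem, it suffices to choose phases that make $2Q-C$ a nonnegative irreducible matrix. Write $q_a$ for the operator $q$ of spin $a$. Eqn.~(\ref{q}) gives $2Q-C=\sum_aq_aq_a^\dagger$, and the two terms contribute equally between singlets. Hence $2Q-C=2bb^\dagger$ on $\Sigma$. Here $b^\dagger=q_2^\dagger$ maps $\Sigma$ into the span $\Sigma_+$ of the words with descent set $D$, $m$ letters $1$ and $m+1$ letters $2$.

With one short cell, $\dim\Sigma_+=1$, so we need only show that $q_2^\dagger$ annihilates no basis singlet. If the first cell is empty, this follows from the selection rule. Otherwise there are two single electrons. They are not adjacent, since the adjacent possibilities $11$, $21$, $22$ form a triplet. By the selection rule, neither of the two words with opposite spins is a singlet by itself, so both occur. In one of them the single electron in the long cell is a $1$, and $q_2^\dagger$ completes it to a pair. The other word has its $1$'s at different places and cannot cancel this term.

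With no short cell, let $\Omega$ be the word with all $m+1$ cells full. The space $\Sigma_+$ has a basis $|k\rangle$, $0\le k\le m$, with a single $2$ in cell $k$. The space $\Sigma$ has a basis consisting of $s_{kl}$ for $k<l$, with singles in cells $k$ and $l$, and $s_0$, with the first cell empty. Let $S^-$ convert a $1$ into a $2$. For $\chi\in\Sigma_+$ we have $S^-\chi=0$ and $q_2^\dagger\chi=0$, and hence $S^-q_2\chi=-q_1\chi$. The vector $q_2\chi$ contains only spins $0$ and $1$, so its singlet part is $b\chi=(1-\frac12S^+S^-)q_2\chi$. Using the anticommutators in Eqn.~(\ref{q}), we find on $\Sigma_+$
\begin{equation}
2b^\dagger b=2q_2^\dagger q_2-q_1^\dagger q_1=Q+m+1+|v\rangle\langle v|,\qquad |v\rangle=q_1|\Omega\rangle .
\label{gram}
\end{equation}
Every $\langle k|v\rangle$ is nonzero, by spin rotation and the selection rule for $q_2|\Omega\rangle$. Choose phases that make them all positive.

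Since $q_2$ adds one hole, $b$ connects $s_{kl}$ only to $|k\rangle$ and $|l\rangle$, and $s_0$ only to $|0\rangle$. The last element is nonzero by the selection rule. The off-diagonal entries of Eqn.~(\ref{gram}) give
\[
\overline{\langle s_{kl}|b|k\rangle}\,\langle s_{kl}|b|l\rangle>0 ,
\]
so one choice of phase for $s_{kl}$ makes both factors positive. Thus $b$ is nonnegative and $bb^\dagger$ is irreducible, which proves the claim.

The flow extends directly to the $SU(1|K)$ model. Take twists $\phi_1>\dots>\phi_K$ in an interval of length less than one, separated modulo $1$ by more than $2\epsilon$. The derivation of Eqn.~(\ref{E}) does not depend on the number of species. Each window involves only the holes and one spin component, while the places of all other components are fixed. Eqn.~(\ref{flow}) therefore holds for all words in the letters $0,1,\dots,K$, with
\begin{equation}
T=\rho_K\cdots\rho_2\,\rho_1 .
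\end{equation}

In summary, we have followed every level of the twisted $1/r^2$ t-J model through arbitrarily many flux quanta. The flow is the explicit permutation (\ref{T}), and its periods are given by Eqn.~(\ref{P}). The ground state shows a strong parity effect in its period, which is at most $L$ for even $N$ but can be of order $L^2$ for odd $N$. These results hold for a nonzero spin twist, however small. At exactly zero spin twist we have established the flow only for fully paired singlets. For the other levels in that case, including the odd ground state, the flow may differ and remains to be found. It would also be interesting to obtain the periods in closed form for $K>2$.

\end{document}
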